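\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Supercooling, thermodynamic memory and the cosmological constant}
\end{center}

\begin{abstract}
\noindent
Inflation leaves the Universe cold. We show that this can be used to remove the vacuum energy, including the part associated with later phase transitions. We give a covariant relaxation law in which one internal variable integrates the Gibbs--Duhem equation of matter, starting from the cold state. The law is phenomenological, and it respects Einstein's equations, the second law and the null energy condition. For any large positive initial vacuum energy it reheats the Universe and leaves a positive cosmological constant, set by the thermal pressure at the end of inflation and proportional to $e^{-4N}$ after $N$ e-folds. The remnant of the initial energy disappears doubly exponentially in the subsequent expansion. We also prove that the result is optimal: a mechanism that obeys the second law, and avoids recollapse without being told the equation of state, cannot lower the vacuum energy below the pressure at the lowest temperature so far reached.
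\end{abstract}

\section{Introduction}

An early period of accelerated expansion explains why the Universe is so flat and homogeneous \cite{Inflation}. It also lowers the temperature of any pre-existing plasma by a factor of about $e^{-N}$, where $N$ is the number of e-folds. This supercooling is usually regarded as a side effect that reheating must repair. Here it plays the central role.

The vacuum gravitates with the equation of state $p_V=-\rho_V$. Its observed density, $\rho_V\simeq 3\times10^{-47}\,{\rm GeV}^4$, lies more than fifty orders of magnitude below the contribution of the electroweak transition alone \cite{Weinberg}. Bertolami \cite{Bertolami21,Bertolami23} proposed that inflation removes this energy thermodynamically. Applying the Gibbs--Duhem equation to a vacuum that saturates the Bekenstein bound, he estimated that the initial density $\rho_F$ is reduced to
\begin{equation}
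\rho_T\simeq\rho_F\exp\left(-2\pi e^{N}M/H_I\right),
\label{eq:old}
\end{equation}
where $M$ is the reduced Planck mass and $H_I$ is the inflationary expansion rate. This estimate rests on an assumed history of the vacuum temperature. It does not come from a solution of Einstein's equations, and it does not cover the electroweak and QCD transitions, for which a similar suppression was conjectured.

These later transitions are an obstacle for any adjustment mechanism, since in a hot Universe one cannot tell how much energy will remain at zero temperature (see Ref.~\cite{Bousso} for a general discussion). Abbott's mechanism \cite{Abbott} acts on the cold vacuum, but it leaves the Universe empty. Rubakov \cite{Rubakov} stressed that relaxation during inflation can act on the present vacuum, and built a scalar-tensor model of it. Later constructions refill the Universe through a bounce \cite{GKR} or a violation of the null energy condition \cite{Alberte,Martens}, which Ref.~\cite{Alberte} argues to be unavoidable. Other approaches change the gravitational equations, either globally \cite{Sequester} or by scalar-tensor terms \cite{SelfTuning,Mu}.

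Closest in spirit to our work is the thermodynamic description of the vacuum by Klinkhamer and Volovik \cite{KV08}. They showed that particle production by curvature drives a positive vacuum energy slowly to zero in a Universe filled with radiation \cite{KV16}. They also observed that the vacuum energy must pause on a positive plateau before each transition if it is to end at zero \cite{KV11}. In that scenario the plateaux are correct because a chemical potential of the vacuum is assumed to have, or to reach, its final equilibrium value.

We keep the two ingredients of Ref.~\cite{Bertolami21}, inflation and the Gibbs--Duhem equation, but apply the latter to matter. The idea is to fix the zero of pressure while the Universe is cold and still strongly curved, and only then to release the vacuum energy, which supplies the reheating. In section 2 we formulate this as a covariant law and derive the suppression with full backreaction. In section 3 we show that the result survives later phase transitions and prove a matching lower bound. That bound also implies that Eq.~(\ref{eq:old}) cannot be reached under the stated conditions. To our knowledge both the law and the bound are new.

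\section{The transition at the end of inflation}

We set $\hbar=c=k=1$. Matter is a perfect fluid with velocity $u^a$ and expansion $\theta=\nabla_au^a$. We write $h_{ab}=g_{ab}+u_au_b$, and a dot denotes the derivative with respect to proper time $\tau$ along the flow. Einstein's equations are
\begin{equation}
M^2G_{ab}=(\rho+p)u_au_b+p\,g_{ab}-\rho_Vg_{ab}.
\label{eq:Einstein}
\end{equation}
Here $\rho_V$ is the \emph{whole} energy density of the zero-temperature ground state, with the bare term, zero-point energies and all condensates included. The quantities $\rho$ and $p$ are measured from that state, so the extra energy of a symmetric phase at high temperature is part of $\rho$. Curvature reveals only the totals
\begin{equation}
{\cal E}\equiv M^2G_{ab}u^au^b=\rho+\rho_V,\qquad
\Pi\equiv\tfrac13M^2G_{ab}h^{ab}=p-\rho_V .
\end{equation}
The Bianchi identities give
\begin{equation}
\dot\rho+\theta(\rho+p)=-\dot\rho_V,\qquad
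(\rho+p)\dot u_a+h_a{}^b\nabla_b\Pi=0 .
\label{eq:Bianchi}
\end{equation}
For a plasma with entropy density $s$ and no chemical potentials, the first of these reads $T\nabla_a(su^a)=-\dot\rho_V$. The vacuum carries no entropy, since $\rho_V+p_V=0$, and so the second law requires $\dot\rho_V\le0$ \cite{Lima}. The same sign is required if the vacuum is taken to be hotter than matter, as in Ref.~\cite{Bertolami21}.

Changes of the matter pressure are given by the Gibbs--Duhem equation,
\begin{equation}
dp=s\,dT+\sum_jn_j\,d\mu_j ,
\label{eq:GD}
\end{equation}
summed over components if they have different temperatures. Its right-hand side is unaffected by adding a constant to the matter Lagrangian. It determines $p$ up to an integration constant, and by $\Pi=p-\rho_V$, knowing this constant amounts to knowing the vacuum energy. Supercooling provides the constant, because $p\to0$ as the plasma is diluted.

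We therefore give the vacuum an internal scalar variable $P$, which does not appear in Eq.~(\ref{eq:Einstein}), and postulate an evolution in two stages:
\begin{align}
&\text{cold stage:}& \dot\rho_V&=0, & \dot P&=-\gamma P;
\label{eq:cold}\\
&\text{decay stage:}& \dot\rho_V&=-\Gamma\,[P-\Pi]_+, & \dot P&=\kappa\Big(s\dot T+\sum_jn_j\dot\mu_j\Big).
\label{eq:decay}
\end{align}
Here $[x]_+=\max(x,0)$, the rates $\gamma$ and $\Gamma$ are positive constants, and $0<\kappa\le1$. The natural value is $\kappa=1$. We allow $\delta\equiv1-\kappa>0$ to show that the final result does not depend on an exact coefficient. Each flow line passes from the first stage to the second at a time $\tau_*$ set by a local clock, for instance when $N=\frac13\int\theta\,d\tau$ or $T$ first reaches a given value. The choice of clock does not matter below. The subscripts $i$ and $*$ denote initial values and values at $\tau_*$.

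The law involves neither $p$ nor $\rho_V$ separately, apart from the rate of change of the latter. A constant added to the matter Lagrangian only changes the initial value $\rho_V=\rho_F$. The second law holds because $\dot\rho_V\le0$, and the null energy condition holds whenever $\rho+p\ge0$.

During the cold stage $\rho_F$ drives inflation, the plasma cools adiabatically and $P$ is erased: $P_*=P_i\,e^{-\gamma(\tau_*-\tau_i)}$. During the decay stage Eq.~(\ref{eq:GD}) gives $P=P_*+\kappa(p-p_*)$. Hence the combination
\begin{equation}
\rho_T\equiv\kappa p-P=\kappa p_*-P_*
\label{eq:rhoT}
\end{equation}
is conserved along the flow, and
\begin{equation}
\dot\rho_V=-\Gamma Y,\qquad Y\equiv[\rho_V-\rho_T-\delta\,p]_+ .
\label{eq:Y}
\end{equation}
We assume $0<\rho_T\le\rho_F$, which holds when $\rho_F$ is large and $P$ has been erased.

Propagation is causal. For a plasma with sound speed $c_s^2=dp/d\rho$, Eqs.~(\ref{eq:Bianchi}) and (\ref{eq:Y}) give $\dot\Pi+c_s^2(\rho+p)\theta=(1+c_s^2)\Gamma Y$, where $Y$ contains no derivatives. The principal part of the system for $(\Pi,u^a,\rho_V,\rho_T)$ is thus that of an ordinary fluid with two advected scalars, and its signal speed is $c_s$.

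Equation (\ref{eq:Y}) can be treated without any symmetry. For $\kappa=1$ its solution along each flow line is
\begin{equation}
\rho_V=\rho_T+(\rho_F-\rho_T)\,e^{-\Gamma(\tau-\tau_*)} .
\label{eq:exact}
\end{equation}
For general $\kappa$, suppose that $p\ge0$. Then $\dot\rho_V\ge-\Gamma[\rho_V-\rho_T]_+$, so $\rho_V$ cannot cross $\rho_T$. If $\bar p$ is the maximum of $p$ on an interval $[\tau_0,\tau]$ of the decay stage, then $Z=\rho_V-\rho_T-\delta\,\bar p$ obeys $\dot Z\le-\Gamma Z$ there. Therefore
\begin{equation}
\rho_T\le\rho_V(\tau)\le\rho_T+\delta\,\bar p+(\rho_F-\rho_T)\,e^{-\Gamma(\tau-\tau_0)} .
\label{eq:general}
\end{equation}
In any spacetime, $\rho_V\to\rho_T$ on every future-complete flow line on which $p\to0$.

It remains to show that the Universe reheats and then cools again when the backreaction is included. Take a flat Friedmann Universe, with cosmic time $t$ and
\begin{equation}
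3M^2H^2={\cal E},\qquad 2M^2\dot H=-(\rho+p).
\label{eq:Friedmann}
\end{equation}
Of the matter we assume only that
\begin{equation}
0\le p\le\rho,\qquad \dot p\ge-3H(\rho+p).
\label{eq:matter}
\end{equation}
These inequalities hold for any plasma with $0\le c_s^2\le1$, since $\dot p=c_s^2\dot\rho$ and $\dot\rho\ge-3H(\rho+p)$. They continue to hold if dust or decoupled radiation is added. As $\rho_V\ge\rho_T>0$, the rate $H$ is non-increasing and bounded away from zero, and all densities stay bounded.

Let $U={\cal E}-\rho_T$. From the definitions and Eq.~(\ref{eq:Bianchi}),
\begin{equation}
\dot U=-3H(\rho+p),\qquad \max(\rho,Y)\le U\le\rho+p+Y .
\label{eq:U}
\end{equation}
Let $t_1\ge t_*$ be the first time at which $H\le\Gamma/36$, so that ${\cal E}_1=\min({\cal E}_*,M^2\Gamma^2/432)$. We assume $\rho_T\le{\cal E}_1/2$, that is, $U_1\ge{\cal E}_1/2$. For $t_*\le t<t_1$, the quantity $L=U+\rho_V-\rho_T$ satisfies $U\le L\le2U$ and
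\[
\dot L=-3H(\rho+p)-\Gamma Y\le-\frac{\Gamma}{12}U\le-\frac{\Gamma}{24}L .
\]
Thus ${\cal E}_1/2\le U\le2{\cal E}_*e^{-\Gamma(t-t_*)/24}$ in this interval, and $t_1$ is reached after a time that is only logarithmic in the initial energy:
\begin{equation}
t_1-t_*\le\frac{24}{\Gamma}\ln\frac{4{\cal E}_*}{{\cal E}_1}.
\label{eq:t1}
\end{equation}

For $t\ge t_1$, Eqs.~(\ref{eq:Y}) and (\ref{eq:matter}) give $\dot Y\le-\Gamma Y+6\delta H\rho$ almost everywhere. Moreover $\dot\rho\ge-6H\rho$ and $\dot H\ge-3H^2$, so $H\rho$ decreases at a logarithmic rate of at most $9H\le\Gamma/4$. Hence $(H\rho)(t')\le(H\rho)(t)\,e^{\Gamma(t-t')/4}$ for $t_1\le t'\le t$, and integration yields
\begin{equation}
Y\le U_1e^{-\Gamma(t-t_1)}+6\delta H\rho\int_{t_1}^te^{-3\Gamma(t-t')/4}dt'
\le U_1e^{-\Gamma(t-t_1)}+8\delta\frac{H}{\Gamma}\rho .
\label{eq:Ybound}
\end{equation}

This bound forces reheating. Since $\dot U\ge-6HU\ge-\Gamma U/6$, we have $U\ge U_1e^{-\Gamma(t-t_1)/6}$. On the other hand, $U\le\rho+\delta\,p+Y\le\frac{20}{9}\rho+U_1e^{-\Gamma(t-t_1)}$. At $t=t_1+3/\Gamma$ the two inequalities give
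\begin{equation}
\rho\ge\frac{9}{20}\left(e^{-1/2}-e^{-3}\right)U_1\ge\frac{{\cal E}_1}{8}.
\label{eq:reheat}
\end{equation}

It also forces cooling. The same lower bound on $U$, with Eq.~(\ref{eq:Ybound}), gives $Y/U\le\frac29+e^{-5\Gamma(t-t_1)/6}$. By Eq.~(\ref{eq:U}),
\[
\frac{d\ln U}{dt}\le-3H\Big(1-\frac YU\Big)\le-\frac73H+3He^{-5\Gamma(t-t_1)/6}.
\]
The last term integrates to at most $1/10$. With $N'=\ln(a/a_1)$ we obtain $U\le U_1e^{1/10}e^{-7N'/3}$. As $N'\to\infty$, it follows that $\rho\to0$ and $\rho_V\to\rho_T$. Until the residual vacuum energy dominates, that is, while $U\ge\rho_T$, we have ${\cal E}\le2U$ and so
\[
H\le\sqrt{2e^{1/10}}\,H_1e^{-7N'/6}\le\frac{\Gamma}{24}\,e^{-7N'/6}.
\]
Then $\Gamma(t-t_1)=\int\Gamma\,dN'/H\ge20\,(e^{7N'/6}-1)$. Together with Eq.~(\ref{eq:Ybound}) this establishes our first result.

\medskip\noindent
\emph{Let the matter obey Eq.~(\ref{eq:matter}), and let $0<\rho_T\le\min(\rho_F,{\cal E}_1/2)$. However large $\rho_F$ is, the Universe reheats to a density of at least ${\cal E}_1/8$, expands forever, and has $\rho_V\to\rho_T=\kappa p_*-P_*$. From $t_1$ until $\rho_T$ dominates the energy density,}
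\begin{equation}
0\le\rho_V-\rho_T\le\delta\Big(p+\frac{8H}{\Gamma}\rho\Big)
+\frac{M^2\Gamma^2}{432}\exp\left[-20\left(e^{7N'/6}-1\right)\right].
\label{eq:main}
\end{equation}
\emph{At all times $t\ge t_1$ the same bound holds with the last exponential replaced by $e^{-\Gamma(t-t_1)}$.}
\medskip

The size of $\rho_T$ follows from entropy conservation in the cold stage. If the plasma has $g_i$ relativistic degrees of freedom at its start and $g_*$ at its end, then $p=\pi^2gT^4/90$ and $gT^3a^3={\rm const}$ give $p_*=(g_i/g_*)^{1/3}p_ie^{-4N}$. For $\gamma\ge5H$ we have $|P_*|\le|P_i|e^{-5N}$, which is negligible unless $|P_i|/p_i$ is of order $\kappa e^N$. Thus
\begin{equation}
\rho_T\simeq\kappa\,(g_i/g_*)^{1/3}\,p_i\,e^{-4N}.
\label{eq:efolds}
\end{equation}

Three consequences follow. First, the residual is positive and, at given $N$, independent of $\rho_F$. An error of order one in $\kappa$ changes it only by a factor of order one. For $\kappa\simeq1$ the observed value corresponds to $T_*\simeq3\,$meV, which means $N\simeq69$ for $p_i=M^4$, $N\simeq62$ for $p_i=(10^{-3}M)^4$, and $N\simeq34$ for $p_i=(1\,{\rm TeV})^4$. Exponential relations between dark energy and $N$ have been suggested on other grounds \cite{Efolds}.

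Second, the remnant of the initial vacuum energy does disappear doubly exponentially. For $\Gamma=10^{12}\,$GeV, close to the $H_I$ of Ref.~\cite{Bertolami21}, the exponent $\Gamma(t-t_1)$ is about $7\times10^{53}$ today, whereas the exponent in Eq.~(\ref{eq:old}) is about $10^{35}$. Even for $\Gamma=1\,$meV it is about $10^{12}$ by nucleosynthesis. We stress that this factor multiplies the excess over $\rho_T$ and not $\rho_T$ itself.

Third, the later expansion is standard. For $\kappa=1$ it is that of the same matter with a constant $\rho_T$, up to the transient just discussed. For $\kappa<1$, Eq.~(\ref{eq:Ybound}) shows that the vacuum adds at most a fraction $8\delta$ to the matter energy per e-fold, apart from that transient. Continuous vacuum decay is strongly constrained \cite{Freese}. Comparing with the limit of $6\times10^{-5}$ on the fractional heating of the microwave background \cite{Fixsen}, we estimate that $\delta\lesssim10^{-7}$ suffices.

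\section{Later phase transitions}

The derivation above did not use the form of the equation of state, so it already includes the transitions that follow reheating. Consider a plasma without chemical potentials. We call its equation of state \emph{admissible} if $s(T)/T$ is positive and non-decreasing for $T>0$. Since $c_s^2=d\ln T/d\ln s$, this is the condition $0\le c_s^2\le1$. Jumps of $s(T)$ are allowed. They are first order transitions, with the coexisting phases filling the jump, so that $T$ is a continuous function of $s$. Equation (\ref{eq:GD}) gives
\begin{equation}
p=\int_0^Ts(T')\,dT'\le\tfrac12Ts,\qquad \rho=Ts-p .
\label{eq:EoS}
\end{equation}
Thus Eq.~(\ref{eq:matter}) holds, and with it Eq.~(\ref{eq:main}), for any number of equilibrium transitions of any order and latent heat. This covers the electroweak and QCD crossovers \cite{Crossovers}. The physical reason is that reheating takes the plasma through these transitions in reverse. The variable $P$ records the changes of pressure on the way up and undoes them on the way down.

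A delayed first order transition can be treated in the same way. If a volume fraction $f$ is in the new phase, then $p=fp_{\rm new}+(1-f)p_{\rm old}$, and Eq.~(\ref{eq:GD}) acquires the term $(p_{\rm new}-p_{\rm old})\,df$. This term is again independent of the zero of energy. If it is included in Eq.~(\ref{eq:decay}), then for $\kappa=1$ the solution (\ref{eq:exact}) holds however strong the supercooling is. For $\kappa<1$, Eq.~(\ref{eq:general}) holds provided $p\ge0$. In a bag model this means that the vacuum energy difference is at most one third of the radiation density.

We now ask whether some other mechanism could do better. By a \emph{rule} we mean any prescription, with arbitrary internal variables and memory, that assigns a solution of Eqs.~(\ref{eq:Bianchi}) and (\ref{eq:Friedmann}) to every admissible equation of state and every pair of initial values $s_i>0$, $H_i>0$. The initial vacuum energy is then $\rho_F=3M^2H_i^2-\rho(s_i)$. We impose three conditions.

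\begin{itemize}
\item[(a)] \emph{Second law.} The density $\rho_V$ does not increase.
\item[(b)] \emph{No anticipation.} If two equations of state have the same $T(s)$ for $s\ge s_0$, then their solutions with the same $s_i>s_0$ and $H_i$ have the same $a(t)$ and $s(t)$ for as long as $s>s_0$.
\item[(c)] \emph{No recollapse.} Every solution with $\rho_F>0$ expands forever.
\end{itemize}

Condition (b) says that the rule responds to the geometry and to the states that matter has actually visited. On those states the two theories differ only by a constant shifted between matter and vacuum. Condition (c) says that the rule is not tuned to one equation of state.

Suppose first that $\rho_V(t_0)=-3M^2h^2<0$ at some time $t_0$, with $h>0$. By (a) and $p\ge0$, at all later times
\begin{equation}
\dot H\le-\frac{\rho}{2M^2}\le-\frac32\,(H^2+h^2).
\label{eq:collapse}
\end{equation}
So $\arctan(H/h)$ decreases at a rate of at least $3h/2$, and the expansion stops within a time $\pi/(3h)$. Conditions (a) and (c) therefore imply $\rho_V\ge0$ on every solution with $\rho_F>0$.

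Now take such a solution and a time $t_0$. Let $s_{\min}$ be the smallest entropy density reached up to $t_0$, and let $T_{\min}$ be the corresponding temperature. We have $s_{\min}>0$, because $sa^3$ does not decrease. Suppose that there is a number $b$ with
\[
\rho_V(t_0)<b<\min\{\rho_F,\,p(T_{\min})\}.
\]
Then $b>0$, and by continuity we can choose $s_0<s_{\min}$ whose temperature $T_0$ satisfies $p_0\equiv p(T_0)>b$. Define a second equation of state by
\begin{equation}
\tilde s(T)=
\begin{cases}
(1-b/p_0)\,s(T), & T<T_0,\\
s(T), & T>T_0 .
\end{cases}
\label{eq:tilde}
\end{equation}
It is admissible, and it has a first order transition at $T_0$. For $s\ge s_0$ it has the same $T(s)$ as the original one, while Eq.~(\ref{eq:EoS}) gives $\tilde p=p-b$ and $\tilde\rho=\rho+b$. Start it from the same $s_i$ and $H_i$. Its initial vacuum energy is $\rho_F-b>0$. By (b) it has the same $a(t)$ and $s(t)$ up to $t_0$, so Eq.~(\ref{eq:Friedmann}) gives $\tilde\rho_V(t_0)=\rho_V(t_0)-b<0$. This contradicts the preceding paragraph. No such $b$ exists, which proves our second result.

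\medskip\noindent
\emph{For every rule obeying (a)--(c), every admissible equation of state and every solution with $\rho_F>0$,}
\begin{equation}
\rho_V(t)\ \ge\ \min\Big\{\rho_F,\ \int_0^{T_{\min}(t)}s(T)\,dT\Big\},
\label{eq:lower}
\end{equation}
\emph{where $T_{\min}(t)$ is the lowest temperature reached up to time $t$.}
\medskip

The law (\ref{eq:cold})--(\ref{eq:decay}) with $P_i=0$ is such a rule. Condition (a) is built in. Condition (b) holds because $\Pi=Ts-3M^2H^2$, so the equations close on $(s,H,P)$ and involve $T(s)$ only at the current $s$. Their solutions are unique, since $T(s)$ is locally Lipschitz. Condition (c) follows from $\rho_V\ge\min(\rho_F,\kappa p_*)>0$. For $\kappa=1$ we have $\rho_T=p(T_*)$, and $T_{\min}=T_*$ for as long as the reheated plasma stays hotter than $T_*$. By Eq.~(\ref{eq:exact}), \emph{the law then attains the bound (\ref{eq:lower}) up to the transient $(\rho_F-\rho_T)e^{-\Gamma(t-t_*)}$.}

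The bound shows that a cold epoch is necessary. If the temperature has only ever decreased and $\rho_F\ge p$, then $\rho_V\ge p$. The total pressure is then not positive, and the vacuum holds at least a quarter of the energy of a Universe filled with radiation. There can be no standard radiation era. This applies to rules that act only during the hot Big Bang. It also applies to warm inflation \cite{Berera} with a steadily falling temperature, although warm inflation was the setting favoured in Ref.~\cite{Bertolami21}.

The bound also fixes the best possible dependence on $N$. After $N$ e-folds, $s_{\min}\ge s_ie^{-3N}$ by the second law. For a plasma that is relativistic at both ends of this range, Eq.~(\ref{eq:lower}) gives
\begin{equation}
\rho_V\ge\min\left\{\rho_F,\ (g_i/g_*)^{1/3}p_i\,e^{-4N}\right\}.
\end{equation}
Hence Eq.~(\ref{eq:efolds}) with $\kappa=1$ is optimal, and no rule obeying (a)--(c) achieves Eq.~(\ref{eq:old}). Nor would it help to cancel the vacuum energy of the symmetric electroweak phase. That would leave $\rho_V\sim-(100\,{\rm GeV})^4$, and by Eq.~(\ref{eq:collapse}) the expansion would stop within about $3\times10^{-10}\,$s.

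Finally, the proof shows what prior information would be worth. Suppose that a rule is only required to work for equations of state with $s\ge\sigma(T)$, where $\sigma(T)/T$ is a given non-negative, non-decreasing function. In Eq.~(\ref{eq:tilde}) we then take $\tilde s=s-\eta(s-\sigma)$ below $T_0$, with $\eta=b/\int_0^{T_0}(s-\sigma)\,dT$. The same argument gives Eq.~(\ref{eq:lower}) with $s$ replaced by $s-\sigma$. To beat the bound by many orders of magnitude, a rule must therefore be supplied with the low-temperature pressure to the same number of digits.

\section{Discussion and Conclusions}

The proposal of Ref.~\cite{Bertolami21}, that inflation and the Gibbs--Duhem equation together can suppress the vacuum energy, thus has a consistent realisation. In it the suppression follows from the coupled Einstein and fluid equations, the released energy reheats the Universe, and later phase transitions are included. The residual is the smallest one allowed by conditions (a)--(c). It behaves as a positive cosmological constant, so no separate dark energy field is needed.

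The results also clarify the empty Universe problem. It is argued in Ref.~\cite{Alberte} that a relaxation mechanism must probe the scale of the observed vacuum energy before the standard history begins, and hence must violate the null energy condition. Equation (\ref{eq:lower}) confirms that this scale must be probed, but only by the \emph{temperature}. The total energy density can stay large, and in our solutions $H$ never increases. Unlike the models of Ref.~\cite{Mu}, which exit from inflation driven by a bare cosmological constant into a stiff fluid phase, ordinary matter gravitates as usual afterwards.

Our treatment is classical, and it should be trusted only if $T_*$ is well above the de Sitter temperature $H_*/2\pi$ \cite{GH}. For $T_*\simeq3\,$meV this restricts a single episode to $\rho_F^{1/4}$ in the TeV range or below. That is enough for the electroweak contribution, and it is similar to the ceiling found in Ref.~\cite{Alberte}. The larger scales quoted in section 2 are values of the classical model. However, our results hold for arbitrarily large $\rho_F$, so the two stages can be repeated. Suppose that each cold stage is vacuum dominated and ends at $T=KH$, with $K\gg1/2\pi$. With $g$ massless degrees of freedom, successive residuals obey $\rho_{k+1}\simeq C\rho_k^2/M^4$, where $C=\kappa\pi^2gK^4/810$. Therefore
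\begin{equation}
\frac{C\rho_k}{M^4}\simeq\left(\frac{C\rho_F}{M^4}\right)^{2^k}.
\end{equation}
The whole vacuum energy then falls doubly exponentially with the number of episodes. For $K=10$, $g=2$ and $\kappa=1$, four episodes take $\rho_F=10^{-12}M^4$ below the observed value. We have not computed the quantum corrections to this estimate.

We do not claim a complete solution of the cosmological constant problem. Equations (\ref{eq:cold}) and (\ref{eq:decay}) are constitutive laws and, unlike the models of Refs.~\cite{GKR,Alberte,Martens}, have not been derived from an action. This places them outside the hypotheses of Weinberg's theorem \cite{Weinberg}. They contain two structural assumptions. One is that the threshold for decay at $P=0$ lies at zero curvature: a constant added to $P-\Pi$ would shift $\rho_T$. The other is that $P$ is not erased during the decay stage: a leak at rate $\gamma'$ would add $\int\gamma'P\,d\tau$ to $\rho_T$. Neither assumption is affected by the vacuum energy of matter, but a microscopic model would have to protect both. We have also assumed that $\rho_F$ is positive and that the cold stage brings matter to the ground state it occupies today. The duration of that stage is an input, and we have not addressed the origin of density perturbations.

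The lower bound (\ref{eq:lower}) does not rely on the particular law. For any mechanism obeying (a)--(c), a vacuum energy that was already at its present value during the radiation era implies that the Universe had earlier been cooled to a few meV or less.

\end{document}
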